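# Commutation and singular Weyl functions: a proof by the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostenko, Sakhnovich and Teschl proved that a single commutation at energy λ multiplies the singular Weyl function of a Schrödinger operator by z − λ. Their proof computes the Green's function of the commuted operator from Deift's resolvent formula. We replace this computation by two applications of the product rule, with no extra hypotheses. The same argument proves the theorem on the inverse commutation. We also give one short proof of their two theorems on double commutation.

## 1. Introduction

**Previous results.** The commutation method passes from a Schrödinger operator $H=A^*A+\lambda$ to $\tilde H=AA^*+\lambda$. It goes back to Jacobi, Darboux and Crum; see [4, 5] for its operator theory. Krein [11] found its effect on spectral measures.

Kostenko, Sakhnovich and Teschl [1] determined its effect on the singular Weyl function $M$ of [9, 10], for an arbitrary endpoint at which that function can be defined. Their main result, [1, Theorem 3.4], states that
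$$\tilde M(z)=(z-\lambda)M(z),\qquad d\tilde\rho(t)=(t-\lambda)\,d\rho(t).$$
Its companions treat the inverse commutation (Theorem 3.7) and double commutation (Theorems 4.2 and 4.4).

The algebra behind these formulas is classical. The substance is that the transformation preserves Weyl solutions: the new solutions must be square integrable near an endpoint and satisfy the new boundary condition there. The proof in [1] has four stages:

1. Invoke Deift's formula for the resolvent of $AA^*$.
2. Insert the Green's function of $H$.
3. Integrate by parts against a dense set of test functions to obtain the Green's function of $\tilde H$.
4. Recover the Weyl solutions from the uniqueness of that kernel.

I know of no simpler proof in this generality. Brunnhuber, Eckhardt, Kostenko and Teschl [3, §3] quote [1, Theorem 3.4] for this step. Eckhardt, Gesztesy, Nichols and Teschl [6] obtain the Weyl solutions of $A^*A$ and $AA^*$ on the real line from the Weyl theory of a limit point Dirac operator. Piorkowski and Stanfill [12] compute Weyl functions through Darboux transformations under a trace class condition at the endpoint. Double commutation for Dirac operators is treated in [2].

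**What is new.** The four stages above are replaced by the two identities
$$A(\chi y)=\chi v-\chi' y,\qquad A^*(\chi v)=(z-\lambda)\chi y+\chi' v .$$
Here $y$ is a Weyl solution, $v$ is its transform and $\chi$ is a cutoff. The identities give square integrability and the boundary condition together, at either endpoint, for every $z$ and for both single commutations. They require no resolvent, no integral kernel and no knowledge of the boundary conditions of $AA^*$.

The argument localizes the familiar remark that $A$ maps eigenvectors of $A^*A$ to eigenvectors of $AA^*$. Treating $y$ and $v$ symmetrically is the supersymmetric viewpoint of [5, 6].

For double commutation I use, as [1] does, identities of Gesztesy and Teschl [8], which are rederived below. The gain there is more modest: one bound handles both endpoints and all $\gamma\in(0,\infty]$.

The theorems themselves are those of [1]. No result of [1] or [8] is assumed.

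## 2. Setting and statements

Let $-\infty\le a<b\le\infty$, let $q\in L^1_{\rm loc}(a,b)$ be real, and put $\tau=-d^2/dx^2+q$. Let $H$ be a self-adjoint realization of $\tau$ in $L^2(a,b)$ with separated boundary conditions. Write $W(f,g)=fg'-f'g$, and let $W_x$ denote its value or limit at $x$.

A *cutoff at* $e\in\{a,b\}$ is a smooth real function $\chi$ equal to $1$ near $e$ and to $0$ near the other endpoint. A solution of $\tau y=zy$ is a *Weyl solution at* $e$ if $\chi y\in\operatorname{dom}H$. Equivalently, $y$ is square integrable near $e$ and satisfies the boundary condition at $e$, if there is one. For nonreal $z$ these solutions form a one-dimensional space.

A family $y(z)$ of solutions is *real entire* if its Cauchy data at one point, and hence at every point, are entire in $z$ and real for real $z$. If $y(\lambda)\equiv0$ for a real $\lambda$, then $y(z)/(z-\lambda)$ is again real entire.

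A *system* for $H$ is a pair $\theta,\phi$ of real entire solutions such that $W(\theta,\phi)=1$ and every $\phi(z)$ is a Weyl solution at $a$. By [10], a system exists exactly when the standing hypothesis of [1] holds:

> **(D)** The restriction of $H$ to $(a,x_0)$, with a Dirichlet condition at $x_0\in(a,b)$, has purely discrete spectrum.

We assume (D) and fix any system. For nonreal $z$, the *singular Weyl function* $M(z)$ is the unique number for which
$$\psi(z)=\theta(z)+M(z)\phi(z)$$
is a Weyl solution at $b$. The *spectral measure* $\rho$ is defined by
$$\tfrac12\big(\rho((t_0,t_1))+\rho([t_0,t_1])\big)=\lim_{\varepsilon\downarrow0}\frac1\pi\int_{t_0}^{t_1}\operatorname{Im}M(t+i\varepsilon)\,dt. \tag{1}$$

Throughout, $\lambda$ is real and $\zeta=z-\lambda$. For a real solution $u$ of $\tau u=\lambda u$ without zeros, put
$$\alpha_u=-\frac d{dx}+\frac{u'}u,\qquad \alpha_u^+=\frac d{dx}+\frac{u'}u .$$

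**Theorem 1** ([1, Theorems 3.4 and 3.7]). *Let $H\ge\lambda$ and let $\tau$ be limit point at $b$. Suppose that either*

*(i) $u=\phi(\lambda)$, which has no zeros by (B3) below; or*

*(ii) $\tau$ is also limit point at $a$, and $u=\theta(\lambda)>0$.*

*Write $\alpha=\alpha_u$, and let $A$ act as $\alpha$ on $\{f\in L^2\cap AC_{\rm loc}:\alpha f\in L^2\}$. Then $H=A^*A+\lambda$. The operator $\tilde H=AA^*+\lambda$ is a self-adjoint realization of $\tilde\tau=\tau-2(u'/u)'$ with separated boundary conditions, and it satisfies (D). It has the following system, Weyl solution at $b$, singular Weyl function and spectral measure.*

| | case (i) | case (ii) |
|---|---|---|
| $\tilde\phi$ | $\zeta^{-1}\alpha\phi=u^{-1}\int_a^xu\phi$ | $-\alpha\phi$ |
| $\tilde\theta$ | $\alpha\theta$ | $-\zeta^{-1}\alpha\theta$ |
| $\tilde\psi$ | $\alpha\psi$ | $-\zeta^{-1}\alpha\psi$ |
| $\tilde M$ | $\zeta M$ | $\zeta^{-1}M$ |
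| $d\tilde\rho$ | $(t-\lambda)\,d\rho$ | $(t-\lambda)^{-1}d\rho-M(\lambda-0)\,\delta_\lambda$ |

In case (ii) we have corrected two misprints in the arXiv text of [1]: the sign of $\lambda$ in the definition of the operator, and a missing factor $\zeta^{-1}$ in one expression for $\tilde\psi$.

**Theorem 2** ([1, Theorems 4.2 and 4.4]). *Let $\gamma\in(0,\infty]$ and $u=\phi(\lambda)$. If $\tau$ is limit circle at $b$, assume that $u$ satisfies the boundary condition there. Put*
$$c(x)=\gamma^{-1}+\int_a^xu^2,\qquad \tilde u=\frac uc,\qquad Dy=y+\frac{\tilde u\,W(u,y)}{\zeta}.$$
*Let $\tilde H$ be the self-adjoint realization of $\tilde\tau=\tau-2(\log c)''$ with the condition $W_e(\tilde u,f)=0$ at each limit circle endpoint $e$. Then $\tilde H$ satisfies (D) and has the following data.*

| | $\gamma<\infty$ | $\gamma=\infty$ |
|---|---|---|
| $\tilde\phi$ | $D\phi=\phi-\tilde u\int_a^xu\phi$ | $\zeta^{-1}D\phi$ |
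| $\tilde\theta$ | $D\theta+\gamma\zeta^{-1}D\phi$ | $\zeta D\theta$ |
| $\tilde\psi$ | $D\psi$ | $\zeta D\psi$ |
| $\tilde M$ | $M-\gamma\zeta^{-1}$ | $\zeta^2M$ |
| $d\tilde\rho$ | $d\rho+\gamma\,\delta_\lambda$ | $(t-\lambda)^2d\rho$ |

**Background.** We use von Neumann's theorem that $T^*T$ is self-adjoint for every closed, densely defined operator $T$. We also use four standard facts about a single Schrödinger operator. None involves commutation, and [1] relies on them as well. The first is textbook material [13, Chapter 9]. For completeness the others are proved in the appendix.

**(B1)** A self-adjoint realization has separated boundary conditions exactly when its domain is invariant under multiplication by cutoffs. In that case $W_e(f,g)=0$ at both endpoints for all $f,g$ in the domain. A limit point endpoint carries no condition. At a limit circle endpoint the condition is $W_e(u,f)=0$, where $u$ is any nonzero real solution of $\tau u=\lambda u$ that satisfies it.

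**(B2)** In the definition of a system, it suffices that $\phi(z)$ be a Weyl solution at $a$ for nonreal $z$. The existence of a system implies (D).

**(B3)** For $u=\phi(\lambda)$, the integral $\int_a^xu\phi(z)$ is entire in $z$, and $W_x(u,\phi(z))=-\zeta\int_a^xu\phi(z)$. If $H\ge\lambda$, then $u$ has no zeros.

**(B4)** For a real polynomial $P$, formula (1) applied to $PM$ gives $P\,d\rho$. If $H\ge\lambda$, then $\rho(\{\lambda\})=\lim_{\varepsilon\downarrow0}\varepsilon M(\lambda-\varepsilon)$.

## 3. Proof of Theorem 1

Steps 1 and 2 are the usual set-up of the commutation method. Step 3 is the new argument.

**Step 1: the algebra.** Since $p=u'/u$ satisfies $p'+p^2=q-\lambda$,
$$\alpha^+\alpha=\tau-\lambda,\qquad \alpha\alpha^+=\tilde\tau-\lambda. \tag{2}$$
Thus, if $\tau y=zy$, then $v=\alpha y$ satisfies $\alpha^+v=\zeta y$ and $\tilde\tau v=zv$. Moreover $W(f,g)=f\,\alpha^+g-g\,\alpha^+f=g\,\alpha f-f\,\alpha g$. For two solutions with the same $z$, this gives
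$$W(\alpha y_1,\alpha y_2)=\zeta\,W(y_1,y_2). \tag{3}$$

**Step 2: the operators.** The operator $A$ is the adjoint of $\alpha^+$ restricted to $C_c^1=C^1_c(a,b)$. So $A$ is closed, and $A^*$ is the closure of that restriction and acts as $\alpha^+$. Both domains contain $C^1_c$ and are invariant under cutoffs.

By von Neumann's theorem and (2), $A^*A+\lambda$ and $\tilde H$ are self-adjoint realizations of $\tau$ and $\tilde\tau$. For $f\in\operatorname{dom}AA^*$ we have $A^*(\chi f)=\chi A^*f+\chi'f\in\operatorname{dom}A$. So $\tilde H$ has separated boundary conditions.

To prove $A^*A+\lambda=H$, it suffices by self-adjointness to show that every $f\in\operatorname{dom}A^*A$ satisfies the boundary conditions of $H$. The only possible condition is at $a$, in case (i). For a cutoff $\chi$ at $a$ we then have $\chi u\in L^2$ and $\alpha(\chi u)=-\chi'u\in C_c^1$, so $\chi u\in\operatorname{dom}A^*A$. The symmetry of $A^*A$ gives $W_a(u,f)=0$, which is that condition by (B1).

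**Step 3: Weyl solutions.**

**Lemma.** *If $y$ is a Weyl solution of $H$ at $e$, then $v=\alpha y$ is a Weyl solution of $\tilde H$ at $e$.*

*Proof.* Let $\chi$ be a cutoff at $e$, so that $\chi y\in\operatorname{dom}A^*A$. The functions $\chi'y$ and $\chi'v$ lie in $C^1_c\subset\operatorname{dom}A\cap\operatorname{dom}A^*$. The product rule gives first
$$\chi v=A(\chi y)+\chi'y\in\operatorname{dom}A^*,$$
and then
$$A^*(\chi v)=\zeta\,\chi y+\chi'v\in\operatorname{dom}A .$$
Hence $\chi v\in\operatorname{dom}AA^*$. ∎

**Step 4: reading off the table.** Since $\alpha u=0$, the numerator in $\zeta^{-1}\alpha\phi$ in case (i), and in $\zeta^{-1}\alpha\theta$ in case (ii), vanishes at $z=\lambda$. So $\tilde\theta$ and $\tilde\phi$ are real entire, and their Wronskian is $1$ by (3). The integral formula for $\tilde\phi$ follows from $\alpha\phi=-W(u,\phi)/u$ and (B3).

By the Lemma, $\tilde\phi(z)$ and $\tilde\psi(z)$ are Weyl solutions at $a$ and $b$ for nonreal $z$. By (B2), the pair $\tilde\theta,\tilde\phi$ is a system and $\tilde H$ satisfies (D). Applying $\alpha$ to $\psi=\theta+M\phi$ gives $\tilde\psi=\tilde\theta+\tilde M\tilde\phi$ with the stated $\tilde M$.

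In case (i), the formula for $\tilde\rho$ is (B4). In case (ii), apply (B4) to $\tilde H\ge\lambda$ and $M=\zeta\tilde M$. This gives
$$d\rho=(t-\lambda)\,d\tilde\rho,\qquad \tilde\rho(\{\lambda\})=\lim_{\varepsilon\downarrow0}\varepsilon\tilde M(\lambda-\varepsilon)=-M(\lambda-0).$$
In particular $\rho(\{\lambda\})=0$, the limit $M(\lambda-0)$ is finite, and the stated formula holds. ∎

**Remark.** The Lemma uses only the factorization $H=A^*A+\lambda$. It needs neither (D) nor a limit point assumption. Its proof is unchanged for any closed $A$ between the minimal and maximal realizations of $\alpha$.

## 4. Proof of Theorem 2

Let $\tau y=zy$ with $z\ne\lambda$, and put $w=W(u,y)/\zeta$. Then
$$w'=-uy,\qquad c'=u^2,\qquad Dy=y+\tilde uw.$$
The product rule gives three identities (compare [8]):
$$(w/c)'=-\tilde uy-\tilde u^2w=-\tilde u\,Dy, \tag{4}$$
$$W(\tilde u,Dy)=W(\tilde u,y)+\tilde u^2w'=\zeta w/c, \tag{5}$$
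$$\big(|w|^2/c\big)'=-2\tilde u\operatorname{Re}(y\bar w)-\tilde u^2|w|^2=|y|^2-|Dy|^2. \tag{6}$$

**Step 1: the algebra.** Work first on an interval where $u\neq0$. There $\alpha_u^+(c/u)=u$, so $c/u$ solves $\alpha_u\alpha_u^+f=0$ and can be used for a second commutation. The resulting potential is
$$q-2(\log|u|)''-2(\log|c/u|)''=q-2(\log c)''.$$
From $\alpha_uy=-\zeta w/u$ and (4) we get
$$\alpha_{c/u}\,\alpha_uy=\zeta\,(c/u)(w/c)'=-\zeta\,Dy.$$
Also $\alpha_{c/u}^+\tilde u=0$. Applying (2) and (3) twice therefore gives
$$\tilde\tau Dy=zDy,\qquad \tilde\tau\tilde u=\lambda\tilde u,\qquad W(Dy_1,Dy_2)=W(y_1,y_2). \tag{7}$$
The zeros of $u$ are isolated, and $Dy$ and $\tilde u$ have locally absolutely continuous derivatives. So (7) holds on all of $(a,b)$.

**Step 2: Weyl solutions.** Let $z$ be nonreal and let $y$ be a Weyl solution of $H$ at $e$. Then *$|w|^2/c$ is bounded near $e$*. At $b$, this holds because its derivative is at most $|y|^2$, by (6). At $a$, we have $w=-\int_a^xuy$, and Cauchy–Schwarz gives $|w|^2/c\le\int_a^x|y|^2$.

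Integrating (6) now shows that $Dy$ is square integrable near $e$. By (5), the boundary condition, if there is one, says that $w/c\to0$ at $e$. Let $c(e)\in[0,\infty]$ be the limit of $c$.

- If $c(e)=\infty$, then $|w/c|^2=O(1/c)\to0$.
- If $0<c(e)<\infty$, then $u$ is square integrable near $e$. It is therefore a Weyl solution there, by definition at $a$ and by hypothesis at $b$. So $w\to0$ by (B1).
- If $c(e)=0$, then $\tilde u^2=-(1/c)'$ is not integrable near $e$. So $\tilde\tau$ is limit point at $e$ and there is no condition.

Thus $Dy$ is a Weyl solution of $\tilde H$ at $e$.

**Step 3: reading off the table.** By (B3), the solutions
$$D\phi=\phi-\tilde u\int_a^xu\phi,\qquad \zeta D\theta=\zeta\theta+\tilde u\,W(u,\theta)$$
are real entire. Their values at $z=\lambda$ are $\gamma^{-1}\tilde u$ and $-\tilde u$. So $\zeta D\theta+\gamma D\phi$ vanishes at $\lambda$ when $\gamma<\infty$, and $D\phi$ does when $\gamma=\infty$. Hence $\tilde\theta$ and $\tilde\phi$ are real entire, with Wronskian $1$ by (7).

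By Step 2 and (B2) they form a system, (D) holds, and $\tilde\psi$ is a Weyl solution at $b$. The identity $D\psi=D\theta+M\,D\phi$ gives the stated $\tilde M$. The measures follow from (B4) and the fact that (1) assigns $\gamma\delta_\lambda$ to $-\gamma/\zeta$. ∎

## Appendix. Proofs of the background facts

These facts are known; see [10] and, for the absence of zeros, [7].

**Proof of (B2).** The classical Weyl function of the Dirichlet restriction to $(a,x_0)$ is $m(z)=-\phi'(z,x_0)/\phi(z,x_0)$. By classical Weyl theory [13, Chapter 9], the spectrum of this restriction is the set of singularities of $m$. Off that set, the solution with Cauchy data $(1,-m(z))$ at $x_0$ is a Weyl solution at $a$.

Since $m$ is meromorphic, (D) holds. For real $t$, choose $x_0$ with $\phi(t,x_0)\neq0$. Then $m$ is holomorphic at $t$, so $\phi(t)$ is a Weyl solution at $a$.

**Proof of (B3).** By (B1) and Lagrange's identity,
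$$W_x(\phi(z_1),\phi(z_2))=(z_1-z_2)\int_a^x\phi(z_1)\phi(z_2).$$
This gives the stated formula, and shows that $\int_a^xu\phi(z)$ agrees with an entire function for $z\ne\lambda$. Taking $z_{1,2}=\lambda\pm i\varepsilon$ shows that $\phi(\lambda+i\varepsilon)$ stays bounded in $L^2(a,x)$ as $\varepsilon\to0$. It converges to $u$ locally uniformly, hence weakly. So the agreement also holds at $z=\lambda$.

Now let $H\ge\lambda$ and suppose $u(x_0)=0$. Take cutoffs $\chi_\varepsilon$ at $a$ that decrease from $1$ to $0$ on $[x_0,x_0+\varepsilon]$, with $|\chi_\varepsilon'|\le2/\varepsilon$. Then
$$\|(H-\lambda)^{1/2}\chi_\varepsilon u\|^2=-\int\chi_\varepsilon(\chi_\varepsilon'u^2)'=\int(\chi_\varepsilon'u)^2=O(\varepsilon).$$
Since $(H-\lambda)^{1/2}$ is closed, the $L^2$ limit $u\mathbf 1_{(a,x_0)}$ lies in $\ker(H-\lambda)$. It is then a nonzero solution that vanishes on an interval, which is impossible.

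**Proof of (B4).** Both sides of (1) are additive under subdivision of the interval, so we may work near a real point $t$. Choose $x_0$ with $\phi(t,x_0)\ne0$. The diagonal Green's function $G=\phi(\cdot,x_0)\psi(\cdot,x_0)$ is a Herglotz function whose measure $\mu$ is supported in $\sigma(H)$. Near $t$,
$$M=rG+h,\qquad r=\phi(\cdot,x_0)^{-2},\qquad h=-\theta(\cdot,x_0)/\phi(\cdot,x_0).$$

The Stieltjes–Livšic inversion formula says that (1), applied to $rG+h$, gives $r\,d\mu$ whenever $r$ and $h$ are holomorphic near the interval and real on it. Thus $M$ gives $d\rho=r\,d\mu$, and $PM$ gives $Pr\,d\mu=P\,d\rho$.

If $H\ge\lambda$, take $t=\lambda$. Dominated convergence in the Herglotz representation gives $\varepsilon G(\lambda-\varepsilon)\to\mu(\{\lambda\})$. Hence $\varepsilon M(\lambda-\varepsilon)\to r(\lambda)\mu(\{\lambda\})=\rho(\{\lambda\})$.
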